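\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{mainthm}{Theorem 1.1}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\leb}{\mathrm{leb}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Radon stationary measures on $\T^d\times\R$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

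\maketitle

\begin{abstract}
We give a short proof of B\'enard's theorem that the ergodic Radon stationary measures of a strongly irreducible, centered random walk on $\T^d\times\R$ are invariant and homogeneous. The proof uses no exponential drift, no sum-product estimate and no limit theorem for random matrices. It does not assume the classification of stationary measures on $\T^d$, which it recovers, and it does not need the walk to be finitely supported.
\end{abstract}

\section*{Introduction}

Let $\mu$ be a probability measure on a group acting on a locally compact space. A Radon measure $\nu$ on that space is \emph{stationary} if $\nu=\int g_\star\nu\,d\mu(g)$, and \emph{ergodic} if moreover it spans an extremal ray of the cone of such measures. This text concerns linear walks on the torus and their extensions by a real translation. We take $d\geq2$, the group $SL_1(\Z)$ being trivial. A semigroup of matrices is \emph{strongly irreducible} if no finite union of nonzero proper subspaces of $\R^d$ is stable under it.

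On the torus, stationary measures were classified by Bourgain, Furman, Lindenstrauss and Mozes under a proximality assumption, and by Benoist and Quint without it.

\begin{theorem*}[\cite{BFLM}, \cite{BQI}]
If the support of $\mu$ is finite and generates a strongly irreducible subsemigroup of $SL_d(\Z)$, the only ergodic stationary probability measures on $\T^d$ are the Haar measure and the uniform measures on finite orbits.
\end{theorem*}

The method of \cite{BFLM}, later extended by He and de Saxc\'e \cite{HS1,HS2}, rests on discretized sum-product estimates. That of \cite{BQI} is the exponential drift. B\'enard \cite{Ben} obtained a version in infinite volume. Let $\Gamma\subseteq SL_d(\Z)$ be the semigroup generated by the support of $\mu$, let $\chi:\Gamma\to\R$ be a morphism, and let $\Gamma$ act on $\T^d\times\R$ by $g.(x,t)=(gx,t+\chi(g))$.

\begin{mainthm}
If $\Gamma$ is strongly irreducible and $\chi_\star\mu$ is centered, then every ergodic $\mu$-stationary Radon measure on $\T^d\times\R$ is $\Gamma$-invariant and homogeneous.
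\end{mainthm}

B\'enard proves this for finitely supported $\mu$ by carrying out the exponential drift in infinite measure. This requires conditional measures along a flow, a local limit theorem with moderate deviations, a law of angles, and recurrence estimates for a walk with no first moment. The results of Benoist and Quint are also used.

Recently, Frisch and Vigdorovich \cite{FV} removed all moment assumptions from the theorem on $\T^d$. Their idea is to turn a stationary measure into a random character of the ring spanned by $\Gamma$, whose value at $g\in\Gamma$ has a law independent of $g$. They conclude by Weyl's equidistribution theorem when $\Gamma$ contains unipotent elements, and by the theorems of He and de Saxc\'e in general. When $\chi(\Gamma)$ is discrete, their work bears on Theorem~\ref{main} through the walk induced on $\ker\chi$. When $\chi(\Gamma)$ is dense, this kernel may be trivial.

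\bigskip

We start from the same random character, but we use no equidistribution theorem. Among all measures on the dual of the ring which have the relevant properties, we choose one of \emph{least mass}. If it is not zero, we may assume that it has positive dimension. We then use approximate arithmetic progressions in $\Gamma$ to remove part of its mass, a contradiction.

The outside inputs are the martingale convergence theorem, the recurrence of centered walks on $\R$, and the standard algebraic facts listed in Section~\ref{alg}. The theorem on $\T^d$ is not one of them: it comes out as the case $\chi=0$.

Several steps have known models. The scheme ``positive dimension first, then a Rudolph--Host argument'' is that of Einsiedler and Fish \cite{EF} for semigroups of integers. Positive dimension comes from a Margulis function, as in \cite{EM,BH}, and good scales from local entropy averages, as in \cite{HoSh}. The final Cauchy--Schwarz estimate follows Hochman's proof of Host's theorem \cite{Ho}. The progressions come from a variant of the cross-ratio argument for the non-arithmeticity of Zariski dense semigroups, see \cite{Be}. The text is divided as follows.

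\bigskip

\emph{Section 1}: notation, and the explicit list of ergodic measures.

\emph{Section 2}: limit measures, and invariance of the projection to $\R$.

\emph{Section 3}: measures that charge the rational points of the torus.

\emph{Section 4}: reduction of the remaining case to a \emph{vanishing theorem}, which concerns finite measures on an auxiliary torus and no longer involves $\mu$.

\emph{Sections 5 and 6}: the two tools, positive dimension and arithmetic progressions.

\emph{Section 7}: proof of the vanishing theorem.

\emph{Section 8}: end of the classification.

\tableofcontents

\section{First considerations}

{\bf Notation.} We fix a probability measure $\mu$ on $SL_d(\Z)$, with finite or infinite support, and assume that the semigroup $\Gamma$ generated by $\supp\mu$ is strongly irreducible. We fix a morphism $\chi:\Gamma\to\R$ which is $\mu$-integrable with mean zero. Replacing $\mu$ by $\frac12(\mu+\delta_1)$ and setting $\chi(1)=0$, we may assume that $1\in\Gamma$. We write
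$$X=\T^d\times\R,\qquad A=\overline{\chi(\Gamma)},\qquad B=\Gamma^{\N^\star},\qquad \beta=\mu^{\otimes\N^\star},\qquad \e(z)=\exp(2i\pi z).$$
By Lemma~\ref{basic} below, $A$ is a group, so it is discrete or equal to $\R$. Convergence of measures is tested on compactly supported continuous functions. A measure on $X$ is \emph{homogeneous} if its stabilizer in $(SL_d(\Z)\ltimes\R^d)\times\R$ acts transitively on its support.

\begin{theorem}\label{main}
Every ergodic $\mu$-stationary Radon measure on $X$ is $\Gamma$-invariant and homogeneous.
\end{theorem}

We prove the following more precise statement, which contains Th\'eor\`eme 1.3 of the arXiv version of \cite{Ben}.

\begin{theorem}\label{list}
Up to a scalar, an ergodic $\mu$-stationary Radon measure on $X$ is one of the following:
\begin{enumerate}
\item the counting measure on an orbit $\Gamma.(x,t_0)$ with $x\in\Q^d/\Z^d$, the group $A$ being discrete;
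\item $\nu_\omega\otimes\leb$, where $\nu_\omega$ is the counting measure on a finite orbit $\omega\subseteq\Q^d/\Z^d$, and $A=\R$;
\item a translate of the Haar measure of $\T^d\times A$.
\end{enumerate}
\end{theorem}

These measures are $\Gamma$-invariant. Their supports are orbits of, respectively, $\Gamma$, $\Gamma\times\R$ and $\R^d\times A$, which preserve them. So Theorem~\ref{list} implies Theorem~\ref{main}.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For $\beta$-almost every $b$, the sequence $\chi(b_1\cdots b_n)$ has a subsequence tending to $0$.
\item[(ii)] If $s\geq0\geq t$, there are integers $m_n,m'_n\geq0$ with $m_n+m_n'\to\infty$ and $m_ns+m'_nt\to0$.
\item[(iii)] If a subsemigroup $\Gamma'\subseteq\Gamma$ contains a positive power of each element of $\Gamma$, then $\overline{\chi(\Gamma')}$ is a group.
\item[(iv)] Let $\nu$ be ergodic. A Borel set $W\subseteq X$ such that $gW=W$ for all $g\in\Gamma$ is null or conull. Moreover, $\nu$ is carried by $\T^d\times(t_0+A)$ for some $t_0\in\R$.
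\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) is the Chung--Fuchs theorem \cite{CF} for a centered walk on $\R$. Point (ii) is Dirichlet's approximation theorem, and is trivial if $st=0$.

As $\chi$ has mean zero, it vanishes or takes both signs on $\Gamma'$. If $s>0>t$ lie in $\chi(\Gamma')$, then in (ii) both $m_n$ and $m_n'$ tend to infinity, so $-s$ and $-t$ lie in $\overline{\chi(\Gamma')}$. This gives (iii).

In (iv), the restrictions of $\nu$ to $W$ and to its complement are stationary, so one of them vanishes. In particular every Borel subset of $\R/A$ is null or conull for the image of $\nu$, and this image is carried by a point.
\end{proof}

\section{Limit measures}

Limit measures go back to Furstenberg. We use them in the form due to Guivarc'h and Raugi \cite{GR}, where a fixed element $h$ may be appended to the random product.

\begin{lemma}\label{mart}
Let $\varphi:\Gamma\to[0,\infty)$ satisfy $\varphi(g)=\sum_h\mu(h)\varphi(gh)$. For $\beta$-almost every $b$, there is a real number $\varphi_b$ such that $\varphi(b_1\cdots b_nh)\to\varphi_b$ for every $h\in\Gamma$. If $\varphi$ is bounded, then $\varphi(1)=\int\varphi_b\,d\beta(b)$.
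\end{lemma}

\begin{proof}
The nonnegative martingale $\varphi_n=\varphi(b_1\cdots b_n)$ converges almost surely. Its limit $\varphi_b$ has mean $\varphi(1)$ if $\varphi$ is bounded. Fix $h\in\Gamma$, $\varepsilon>0$, and $m\geq 1$ with $\mu^{\star m}(h)>0$. Let $\tau_k$ be the first $n\geq k$ such that $|\varphi(b_1\cdots b_nh)-\varphi_n|>\varepsilon$. The event $\{\tau_k=n\}$ is independent of $\{b_{n+1}\cdots b_{n+m}=h\}$. Hence
$$\mu^{\star m}(h)\,\beta(\tau_k<\infty)\leq\beta\big(\exists n\geq k,\ |\varphi_{n+m}-\varphi_n|>\varepsilon\big),$$
and the right side tends to $0$ as $k\to\infty$.
\end{proof}

In the rest of this section, $\nu$ is a stationary Radon measure on $X$.

\begin{cor}\label{limit}
For $\beta$-almost every $b$, there is a Radon measure $\nu_b$ on $X$ such that $(b_1\cdots b_nh)_\star\nu\to\nu_b$ for every $h\in\Gamma$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{mart} to $g\mapsto g_\star\nu(f)$, where for each $k$ we let $f$ run over a countable dense set of nonnegative continuous functions supported in $\T^d\times[-k,k]$. Almost surely, the sequences in question are bounded on compact sets and have a single limit point, independent of $h$.
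\end{proof}

The next argument is the one used in \cite[Lemme 1.4]{Ben} for walks on $\R$.

\begin{lemma}\label{finite}
If $\nu$ is carried by $\omega\times\R$, with $\omega\subseteq\T^d$ finite and $\Gamma$-invariant, then $\nu$ is $\Gamma$-invariant.
\end{lemma}

\begin{proof}
Fix $b$ satisfying Lemma~\ref{basic}(i) and Corollary~\ref{limit}. Along a subsequence, $\chi(b_1\cdots b_n)\to0$ and $b_1\cdots b_n$ induces a fixed permutation $\sigma$ of $\omega$. Thus $(\sigma\times\mathrm{id})_\star h_\star\nu=\nu_b$ for every $h\in\Gamma$, and $h_\star\nu$ does not depend on $h$.
\end{proof}

\begin{cor}\label{proj}
The projection $\lambda$ of $\nu$ to $\R$ is $A$-invariant, and $\nu=\int\nu_b\,d\beta(b)$.
\end{cor}

\begin{proof}
The first claim is Lemma~\ref{finite} for the stationary measure $\delta_0\otimes\lambda$. It implies that $g\mapsto g_\star\nu(f)$ is bounded for $f\in C_c(X)$, and the second claim follows from Lemma~\ref{mart}.
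\end{proof}

\section{Rational case}

\begin{prop}\label{rational}
An ergodic stationary Radon measure $\nu$ which charges $\Q^d/\Z^d\times\R$ is of type $1$ or $2$ in Theorem~\ref{list}.
\end{prop}

\begin{proof}
On the points of $\T^d$ of a given order, $\Gamma$ acts through a finite group. So $\Q^d/\Z^d$ is a countable disjoint union of finite orbits. By Lemma~\ref{basic}(iv), $\nu$ is carried by $\omega\times(t_0+A)$ for one such orbit $\omega$. It is $\Gamma$-invariant by Lemma~\ref{finite}. Put $m=|\omega|!$, so that $g^m$ acts on $\omega\times\R$ as the translation by $m\chi(g)$.

\medskip
\emph{1) Case where $A$ is discrete.} For $g\in\Gamma$ there is $g'\in\Gamma$ with $\chi(gg')=0$, and $(gg')^m$ acts trivially on $\omega\times\R$. Thus $\Gamma$ acts through a group on the countable set $\omega\times(t_0+A)$. By ergodicity $\nu$ is carried by one orbit, and by invariance it is uniform on it.

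\medskip
\emph{2) Case where $A=\R$.} The measure $\nu$ is invariant under the dense set of translations $m\chi(\Gamma)$, hence under $\R$. So $\nu=\nu'\otimes\leb$, where $\nu'$ is $\Gamma$-invariant and therefore uniform on $\omega$.
\end{proof}

\section{Reduction of the irrational case}

The main task is the following statement, in which ergodicity is not assumed.

\begin{theorem}\label{irr}
Let $\nu$ be a stationary Radon measure on $X$ with $\nu(\Q^d/\Z^d\times\R)=0$, and let $\lambda$ be its projection to $\R$. Then $\nu$ is the product of the Haar probability measure of $\T^d$ and of $\lambda$.
\end{theorem}

\subsection{Reminders on algebraic groups}\label{alg}

The Zariski closure of a semigroup of invertible matrices is a group (see \cite[Chapter 6]{BQRW}). Let $G$ be the Zariski closure of $\Gamma$ in $SL_d(\R)$, and $G_c$ its Zariski identity component. The group $G_c$ is irreducible as a variety and has finite index in $G$, so it acts irreducibly on $\R^d$. The Zariski closure of a strongly irreducible subsemigroup of $SL_d(\Z)$ is semisimple \cite[Lemme 8.5]{BQI}. We use only the consequence that the commutators of $G_c$ generate a Zariski dense subgroup of $G_c$.

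The semigroup $\Gamma_c=\Gamma\cap G_c$ is Zariski dense in $G_c$, and $A_c=\overline{\chi(\Gamma_c)}$ is a group by Lemma~\ref{basic}(iii). Put
$$E=\mathrm{span}_\R\,\Gamma_c\subseteq M_d(\R),\qquad D=\dim E,\qquad R=E\cap M_d(\Z).$$
We give $E$ the operator norm. The ring $R$ is a lattice in $E$. It contains $g^{-1}$ for $g\in\Gamma_c$, because $G_c\subseteq E$. The algebra $E$ acts faithfully and irreducibly on $\R^d$, so it is simple. Consequently:
\begin{itemize}
\item[(a)] $uEv\neq0$ for all nonzero $u,v\in E$, by irreducibility.
\item[(b)] The form $\tr(uv)$ is nondegenerate on $E$, since its kernel is an ideal not containing $1$.
\item[(c)] $\Gamma_c$ lies in no affine hyperplane of $E$, since the differences of its elements span a nonzero ideal.
\end{itemize}

Call a family $g_1,\dots,g_N\in\Gamma_c$, with $N>D$, \emph{generic} if $\chi(g_1)=\dots=\chi(g_N)$ and any $D+1$ of its members are affinely independent. The differences of any $D+1$ members then generate a subgroup of finite index in $R$.

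\begin{lemma}\label{generic}
There are generic families of every size $N>D$. Moreover, if an open interval $J$ meets $A_c$, the set $\{g\in\Gamma_c:\chi(g)\in J\}$ is unbounded.
\end{lemma}

\begin{proof}
The $N$-tuples of $\Gamma_c^N$ on which $\chi$ is constant form a semigroup, whose Zariski closure is a subgroup of $G_c^N$. For $g,h\in\Gamma_c$ this subgroup contains $(gh,hg,\dots,hg)$ and $(hg,hg,\dots,hg)$, hence $(ghg^{-1}h^{-1},1,\dots,1)$. By density the same holds for $g,h\in G_c$. So it contains the first factor $G_c$, and by symmetry it is all of $G_c^N$.

By (c), affine independence of $D+1$ given coordinates is a nonempty Zariski open condition on $G_c^N$. As $G_c^N$ is irreducible, some tuple of our semigroup satisfies all these conditions.

Since $A_c$ is a group, there is $g\in\Gamma_c$ with $\chi(gg_1)\in J$. The set in the statement then contains the $N$ distinct integer matrices $gg_i$, and $N$ is arbitrary.
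\end{proof}

\begin{lemma}\label{most}
Given a generic family, there is $c>0$ such that every linear map $L$ from $E$ to a normed space satisfies $\|L(g_i)\|\geq c\|L\|$ for all but at most $D$ indices $i$.
\end{lemma}

\begin{proof}
Any $D+1$ members span $E$. Choose $c$ so that, for each choice of $D+1$ members, every unit vector is a combination $\sum t_ig_i$ of them with $\sum|t_i|\leq1/c$. Then $\|L\|\leq c^{-1}\max\|L(g_i)\|$, the maximum being taken over these members.
\end{proof}

\subsection{Reduction to the vanishing theorem}

Following \cite{FV}, consider the $D$-dimensional torus
$$Y=\mathrm{Hom}(R,\T).$$
The semigroup $\Gamma_c$ acts on it by the automorphisms $(gy)(h)=y(hg)$. By (b), the map $v\mapsto(h\mapsto\tr(hv)\bmod1)$ identifies $Y$ with the quotient of $E$ by a lattice, and the action lifts to left multiplication on $E$. We give $Y$ the quotient distance.

For a finite measure $\theta$ on $Y$ and $h\in\Gamma_c$, let $\theta_h$ be the image of $\theta$ under $y\mapsto y(h)$, and let $\widehat\theta(h)=\int\e(y(h))\,d\theta(y)$. For a probability measure $p$ on $\Gamma_c$ we have
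\begin{equation}\label{conv}
(p\star\theta)_h=\sum_gp(g)\,\theta_{hg},\qquad \widehat{p\star\theta}(h)=\sum_gp(g)\,\widehat\theta(hg).
\end{equation}

\begin{theorem}[Vanishing]\label{vanish}
Let $\rho$ be a finite measure on $\T$ without atoms, and let $\Phi:\R\to\C$ be continuous. Suppose that some finite positive measure $\theta$ on $Y$ satisfies
\begin{equation}\label{star}
\widehat\theta(h)=\Phi(\chi(h))\quad\text{and}\quad\theta_h\leq\rho\qquad\text{for all $h\in\Gamma_c$ with $|\chi(h)|<1$.}\tag{$\ast$}
\end{equation}
Then $\Phi(0)=0$.
\end{theorem}

\begin{proof}[Theorem~\ref{vanish} $\implies$ Theorem~\ref{irr}]
Fix $a\in\Z^d\setminus\{0\}$ and a nonnegative $\psi\in C_c(\R)$. It suffices to prove that
\begin{equation}\label{goal}
\int_X\e(\langle a,x\rangle)\psi(t)\,d\nu(x,t)=0.
\end{equation}
Below, $I$ is a bounded interval and $g_1,\dots,g_N$ is a generic family of arbitrarily large size. Recall that $\lambda$ is $A$-invariant.

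\medskip
\emph{Step 1: the set $W=\{x\in\T^d:\langle a,x\rangle\in\Q/\Z\}$ satisfies $\nu(W\times\R)=0$.}
Let $g\in\Gamma$, and suppose that $gg_ix\in W$ for $D+1$ indices $i$. Then $\langle a,gux\rangle$ is rational for every $u\in R$. By irreducibility, the integer vectors ${}^tu\,{}^tg\,a$, $u\in R$, span $\R^d$. Hence $x$ is rational, which happens only on a $\nu$-null set. Since $\chi(gg_i)$ does not depend on $i$, the function $\varphi(g)=g_\star\nu(W\times I)$ therefore satisfies
$$\sum_{i=1}^N\varphi(gg_i)\leq D\,\lambda(I-\chi(gg_1))=D\,\lambda(I).$$
It is bounded by $\lambda(I)$ and Lemma~\ref{mart} applies to it. We get $N\varphi_b\leq D\lambda(I)$ almost surely, hence $N\varphi(1)\leq D\lambda(I)$. So $\varphi(1)=0$.

\medskip
By Corollary~\ref{proj}, $\nu_b(W\times\R)=0$ for almost every $b$. Fix such a $b$ for which Corollary~\ref{limit} holds. Let $\rho_b$ be the image of $\nu_b$ under $(x,t)\mapsto(\langle a,x\rangle,t)$.

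\medskip
\emph{Step 2: there is a measure $\Theta$ on $Y\times\R$, projecting to $\lambda$, whose image under $(y,t)\mapsto(y(h),t+\chi(h))$ is $\rho_b$ for every $h\in\Gamma_c$.}
Let $\Theta_n$ be the image of $\nu$ under
$$(x,t)\longmapsto\big(\,u\mapsto\langle a,b_1\cdots b_nux\rangle,\ \ t+\chi(b_1\cdots b_n)\,\big)\in Y\times\R.$$
Each $\Theta_n$ projects to $\lambda$. As $Y$ is compact, a subsequence converges to a measure $\Theta$ which also projects to $\lambda$. The map $(y,t)\mapsto(y(h),t+\chi(h))$ is continuous and proper. It sends $\Theta_n$ to the image of $(b_1\cdots b_nh)_\star\nu$ under $(x,t)\mapsto(\langle a,x\rangle,t)$, and this image tends to $\rho_b$.

\medskip
\emph{Step 3: $\rho_b(\{z\}\times I)=0$ for every $z\in\T$.}
For rational $z$ this follows from the choice of $b$. Let $z$ be irrational. No $y\in Y$ satisfies $y(g_i)=z$ for $D+1$ indices: it would vanish on a subgroup of finite index in $R$, and take only rational values. Applying Step 2 with $h=g_1,\dots,g_N$ and summing gives $N\rho_b(\{z\}\times I)\leq D\lambda(I)$, whence the claim.

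\medskip
\emph{Step 4.} Let $\theta$ be the projection to $Y$ of $\psi(t)\,d\Theta(y,t)$. By Step 2, $\theta_h$ is the projection to $\T$ of $\psi(t-\chi(h))\,d\rho_b(z,t)$. Take $I\supseteq\supp\psi+[-1,1]$. Then \eqref{star} holds with
$$\Phi(s)=\int\e(z)\psi(t-s)\,d\rho_b(z,t),\qquad\rho=\|\psi\|_\infty\,\rho_b(\,\cdot\times I),$$
and $\rho$ has no atoms by Step 3. So $\Phi(0)=0$, which is \eqref{goal} for $\nu_b$. Integrating over $b$ gives \eqref{goal}.
\end{proof}

\subsection{Strategy for the vanishing theorem}

Call a sequence $(p_n)$ of finitely supported probability measures on $\Gamma_c$ \emph{neutral} if $\max_{\supp p_n}|\chi|\to0$. By \eqref{conv}, if $\theta$ satisfies \eqref{star}, so does every limit point of $p_n\star\theta$ for a neutral sequence $(p_n)$.

We use two neutral sequences. The first gives $\theta$ positive dimension. A fixed proportion of $\theta$ is then spread out inside the cubes of some small scale (Section 5). The second is built from arithmetic progressions adapted to that scale (Section 6). It cancels the Fourier coefficients of the spread part, so that this part can be discarded (Section 7).

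\section{Positive dimension}

\subsection{Expanding sets}

A nonempty finite set $F\subseteq\Gamma_c$ is \emph{expanding} if $\chi$ takes a single value $\chi(F)$ on it and
$$\frac1{|F|}\sum_{f\in F}\log\frac{\|fv\|}{\|v\|}\geq1\qquad\text{for all }v\in E\setminus\{0\}.$$

\begin{lemma}\label{expand}
For every $\varepsilon>0$, there are expanding sets $F_-,F_+$ with $-\varepsilon<\chi(F_-)\leq0\leq\chi(F_+)<\varepsilon$.
\end{lemma}

\begin{proof}
It suffices to find an expanding set with $\chi(F)$ in a given open interval $J$ meeting $A_c$. Indeed we may take $J=\pm(0,\varepsilon)$ if $A_c=\R$, and $J$ with $J\cap A_c=\{0\}$ otherwise.

Take a generic family of size $N=2dD$. By (a) and compactness, the norm of the linear map $u\mapsto wuv$ is at least a constant times $\|w\|\|v\|$. Also $1\leq\|w^{-1}\|\leq\|w\|^{d-1}$ for $w\in SL_d(\R)$. With Lemma~\ref{most} we get $c>0$ such that, for all $w\in\Gamma_c$ and $v\in E$,
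$$\|wg_iv\|\geq c\|w\|\|v\|\ \text{ for all but at most $D$ indices},\qquad\|wg_iv\|\geq c\|w\|^{1-d}\|v\|\ \text{ for all indices}.$$
So the mean of $\log(\|wg_iv\|/\|v\|)$ is at least $\log c+\frac12\log\|w\|$. By Lemma~\ref{generic} we can choose $w$ so that this exceeds $1$ and $\chi(wg_1)\in J$. Take $F=\{wg_1,\dots,wg_N\}$.
\end{proof}

\begin{cor}\label{scales}
For every $\varepsilon>0$ there is $C>1$ with the following property. Given $t\in A_c$, for every large enough $T$ there is $w\in\Gamma_c$ with $|\chi(w)-t|<\varepsilon$ and $T/C\leq\|w\|\leq T$.
\end{cor}

\begin{proof}
Let $C$ be the largest norm of an element of $F_-\cup F_+$. Choose $w_0\in\Gamma_c$ with $|\chi(w_0)-t|<\varepsilon$. Define $w_{n+1}=fw_n$, where $f$ is taken in $F_-$ if $\chi(w_n)\geq t$ and in $F_+$ otherwise, so that $\|fw_n\|\geq2\|w_n\|$. Then $|\chi(w_n)-t|<\varepsilon$ for all $n$. For $T\geq\|w_0\|$, take the last $w_n$ of norm at most $T$.
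\end{proof}

\subsection{Gaining dimension}

A finite measure on $Y$ has \emph{dimension at least $s$} if it gives mass $O(r^s)$ to balls of radius $r$, uniformly in their center.

\begin{prop}\label{dim}
There are $s>0$ and a neutral sequence $(p_n)$ such that, for every finite measure $\theta$ on $Y$ without atoms, the limit points of $p_n\star\theta$ have dimension at least $s$.
\end{prop}

\begin{proof}
Take $F_\pm$ from Lemma~\ref{expand} with $\varepsilon=1$, and let $q_\pm$ be the uniform measures on them. The numbers $\log(\|fv\|/\|v\|)$, $f\in F_\pm$, are bounded. So Taylor's formula gives a small $\alpha>0$ such that
$$\sum_fq_\pm(f)\|fv\|^{-\alpha}\leq(1-\alpha/2)\|v\|^{-\alpha}\qquad(v\neq0).$$
Put $u(y)=\dist(y,0)^{-\alpha}$ on $Y\setminus\{0\}$. Near $0$ the action of $F_\pm$ is the linear one. Away from $0$ the functions $u(fy)$ are bounded, since each $f$ is an automorphism. Hence, for some constant $C_0$,
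$$\sum_fq_\pm(f)u(fy)\leq(1-\alpha/2)u(y)+C_0.$$
By Lemma~\ref{basic}(ii), there is a neutral sequence $p_n=q_+^{\star m_n}\star q_-^{\star m_n'}$ with $m_n+m_n'\to\infty$. Iterating the last inequality gives $\limsup_n\sum_gp_n(g)u(gy)\leq2C_0/\alpha$. By Markov's inequality,
\begin{equation}\label{markov}
\limsup_n\ p_n\{g:\dist(gy,0)<2r\}\leq C_1r^\alpha\qquad(y\neq0,\ r>0)
\end{equation}
for a constant $C_1$. If $U$ is an open ball of radius $r$, the Cauchy--Schwarz inequality gives
$$(p_n\star\theta)(U)^2\leq\sum_gp_n(g)\,\theta(g^{-1}U)^2\leq\iint p_n\{g:\dist(g(y-y'),0)<2r\}\,d\theta(y)\,d\theta(y').$$
The diagonal is $\theta\otimes\theta$-null and the integrand is at most $1$. By \eqref{markov} and Fatou's lemma, the upper limit of the right side is at most $C_1r^\alpha\theta(Y)^2$. As $U$ is open, the proposition follows with $s=\alpha/2$.
\end{proof}

\subsection{Good scales}

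Fix linear coordinates on $E$ in which $Y=\R^D/\Z^D$. For an integer $M\geq2$, the cubes of \emph{level} $j$ are the half-open $M$-adic cubes of side $M^{-j}$. Let $Q_j(y)$ be the one containing $y$.

\begin{lemma}\label{good}
Let $\theta$ be a nonzero finite measure on $Y$ of dimension at least $s>0$, and put $\delta=2^{-D-5}s^2$. For every $M\geq2$, there are infinitely many $j$ such that the set
$$S_{M,j}=\{y:\theta(Q_{j+1}(y))\leq M^{-s/2}\,\theta(Q_j(y))\}$$
has mass at least $\delta\,\theta(Y)$.
\end{lemma}

\begin{proof}
Normalize $\theta(Y)=1$. The function $\kappa_j(y)=\log_M\big(\theta(Q_j(y))/\theta(Q_{j+1}(y))\big)\geq0$ is defined almost everywhere. Each cube has $M^D$ children, so $\int M^{\kappa_j}d\theta\leq M^D$. By Jensen's inequality $\int2^{\kappa_j}d\theta\leq2^D$, and thus $\int\kappa_j^2\,d\theta\leq2^{D+1}$.

On the other hand, $\sum_{j<n}\kappa_j(y)=-\log_M\theta(Q_n(y))\geq sn-O(1)$. So $\int\kappa_j\,d\theta\geq3s/4$ for infinitely many $j$. Since $\kappa_j<s/2$ outside $S_{M,j}$, for these $j$ we have
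\[
s/4\leq\int_{S_{M,j}}\kappa_j\,d\theta\leq\big(2^{D+1}\theta(S_{M,j})\big)^{1/2}.\qedhere
\]
\end{proof}

\section{Arithmetic progressions and oscillation}

\subsection{Approximate progressions}

\begin{lemma}\label{AP}
For all $k\geq1$ and $\varepsilon>0$, there are $h_1,\dots,h_k\in\Gamma_c$ with $\chi(h_1)=\dots=\chi(h_k)$, and $\Omega,\Delta\in E$ with $\Delta\neq0$, such that
$$\|h_m-\Omega-m\Delta\|\leq\varepsilon\|\Delta\|\qquad(1\leq m\leq k).$$
\end{lemma}

We shall take $h_m=u^mv^{k-m}$, where $u$ and $v$ are close to the same multiple of a projection.

\begin{proof}
\emph{A projection.} Let $\mathcal S$ be the closure of $\R\Gamma_c$ in $E$. It is a semigroup. Let $\xi\in\mathcal S\setminus\{0\}$ have minimal rank. This rank is less than $d$, because $\Gamma_c$ is unbounded in $SL_d(\R)$. By (a), replacing $\xi$ by $\xi g$ for some $g\in\Gamma_c$, we may assume that $\xi^2\neq0$. Then $\xi^2$ has the rank of $\xi$, so $\R^d=V\oplus\ker\xi$ with $V=\mathrm{im}\,\xi$. Let $\varpi\neq1$ be the projection onto $V$ along $\ker\xi$, and let
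$$H=\{\zeta\in\mathcal S\setminus\{0\}:\zeta=\varpi\zeta\varpi\}.$$
This set contains $\xi$ and is stable under $\R^\star$. By minimality of the rank, restriction to $V$ identifies it with a subsemigroup of $GL(V)$. Its elements of norm $1$ form a compact set, so its image in $PGL(V)$ is a compact semigroup, hence a group. Thus $H$ is a group, with identity $\varpi$. In particular $\varpi\in\mathcal S$.

\medskip
\emph{Two nearby elements.} Let $\mathcal P$ be the closure in $E\times E$ of
$$\{(tu,tv):t\in\R,\ u,v\in\Gamma_c,\ \chi(u)=\chi(v)\}.$$
It is a semigroup. It contains $(\zeta,\zeta)$ for $\zeta\in\mathcal S$, and $(\varpi g,g\varpi)$ for $g\in\Gamma_c$.

In a generic family of size $2D+1$, at most $D$ members satisfy $\varpi g\varpi=0$. The others form a finite set $F$ which spans $E$. Choose $\xi_n\in\R^\star\Gamma_c$ tending to $\varpi$. As $\xi_n$ is invertible, $(1-\varpi)\xi_n\neq0$. Using (a) twice, we find $g,g'\in F$ with $\varpi g(1-\varpi)\xi_ng'\varpi\neq0$. After extraction, $g$ and $g'$ do not depend on $n$. Then the pair
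$$(\zeta_n,\zeta_n')=(\varpi\cdot\varpi g\cdot\xi_ng'\varpi,\ \ \varpi\cdot g\varpi\cdot\xi_ng'\varpi)$$
lies in $\mathcal P$ and has distinct entries. Both entries tend to $(\varpi g\varpi)(\varpi g'\varpi)\in H$, so they lie in $H$ for large $n$. Multiplying both by the inverse of $\zeta_n'$ in $H$, we obtain
$$(\varpi+Z_n,\varpi)\in\mathcal P,\qquad Z_n=\varpi Z_n\varpi\neq0,\qquad Z_n\to0.$$

\emph{The progression.} For $1\leq m\leq k$ we have $(\varpi+Z_n)^m\varpi^{k-m}=\varpi+mZ_n+O_k(\|Z_n\|^2)$. Fix $Z=Z_n$ for which all these errors have norm less than $\varepsilon\|Z\|$. By definition of $\mathcal P$, there are $t\neq0$ and $u,v\in\Gamma_c$ with $\chi(u)=\chi(v)$ such that
$$\|t^ku^mv^{k-m}-\varpi-mZ\|\leq\varepsilon\|Z\|\qquad(1\leq m\leq k).$$
Take $h_m=u^mv^{k-m}$, $\Omega=t^{-k}\varpi$ and $\Delta=t^{-k}Z$.
\end{proof}

\subsection{Oscillation at a prescribed scale}

\begin{prop}\label{osc}
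Let $\varepsilon>0$ and $K\geq1$. For every small enough $r>0$, there is a finitely supported probability measure $p$ on $\{g\in\Gamma_c:|\chi(g)|<\varepsilon\}$ such that
$$\Big|\sum_gp(g)\,\e(\tr(gv))\Big|\leq\varepsilon\qquad\text{for all $v\in E$ with $r/K\leq\|v\|\leq r$.}$$
\end{prop}

\begin{proof}
Take a generic family with $3D/N\leq\varepsilon/3$. For nonzero $w,u,v\in E$, the trilinear form
$$(x_1,x_2,x_3)\mapsto\tr(x_1wx_2ux_3v)$$
on $E$ is nonzero, by (a) and (b). By compactness, its norm is comparable to $\|w\|\|u\|\|v\|$. Apply Lemma~\ref{most} in each variable in turn. We get $c>0$ such that, for all $w,u,v\in E$,
\begin{equation}\label{tri}
c\,\|w\|\|u\|\|v\|\leq|\tr(g_iwg_jug_lv)|\leq c^{-1}\|w\|\|u\|\|v\|,
\end{equation}
where the upper bound holds for all triples $(i,j,l)$, and the lower bound fails for a proportion at most $\varepsilon/3$ of them.

Let $C$ be given by Corollary~\ref{scales}, and fix an integer $k\geq3CK/(c^2\varepsilon)$. Let $h_1,\dots,h_k,\Omega,\Delta$ be given by Lemma~\ref{AP} with precision $\varepsilon/10$. For every small enough $r$, Corollary~\ref{scales} provides $w\in\Gamma_c$ with
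$$|\chi(w)+3\chi(g_1)+\chi(h_1)|<\varepsilon,\qquad\frac c{2C}\leq r\|w\|\|\Delta\|\leq\frac c2.$$
Let $p$ be the law of $g_iwg_jh_mg_l$, the four indices being independent and uniform. Then $|\chi|<\varepsilon$ on the support of $p$.

Let $r/K\leq\|v\|\leq r$, and fix a triple $(i,j,l)$ for which \eqref{tri} holds with $u=\Delta$. The number $\tau=\tr(g_iwg_j\Delta g_lv)$ satisfies $c^2/(2CK)\leq|\tau|\leq1/2$. The upper bound in \eqref{tri}, with $u=h_m-\Omega-m\Delta$, gives
$$\big|\tr(g_iwg_jh_mg_lv)-\tr(g_iwg_j\Omega g_lv)-m\tau\big|\leq\varepsilon/20.$$
Summing a geometric series, we obtain
$$\Big|\frac1k\sum_{m=1}^k\e\big(\tr(g_iwg_jh_mg_lv)\big)\Big|\leq\frac1{2k|\tau|}+\frac{2\pi\varepsilon}{20}\leq\frac{2\varepsilon}3.$$
The remaining triples contribute at most $\varepsilon/3$.
\end{proof}

\section{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{vanish}]
The positive measures satisfying \eqref{star} form a nonempty closed set. Taking $h=1$ shows that their mass is at most $\rho(\T)$, so this set is compact. Choose in it a measure $\theta$ of least mass. Since $\Phi(0)=\widehat\theta(1)$, it suffices to prove that $\theta=0$. Suppose otherwise.

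The measure $\theta$ has no atoms, because $\theta_1\leq\rho$. Replace it by a limit point given by Proposition~\ref{dim}. This changes neither \eqref{star} nor the mass, so we may assume that $\theta$ has dimension at least $s>0$.

\medskip
\emph{The part to be discarded.} For each $n\geq2$, apply Lemma~\ref{good} with $M=n$. Choose the level $j=j_n$ so large that Proposition~\ref{osc}, with $\varepsilon=1/n$ and $K=n^3$, applies to $r=n^{-j+1}$. Let $\sigma_n$ be the restriction of $\theta$ to $S_{n,j}$. Then $\sigma_n(Y)\geq\delta\,\theta(Y)$, and
\begin{equation}\label{spread}
\sigma_n(Q')\leq n^{-s/2}\,\theta(Q)\qquad\text{for all cubes $Q'\subseteq Q$ of levels $j+1$ and $j$.}
\end{equation}
Proposition~\ref{osc} gives a neutral sequence $(p_n)$ such that
\begin{equation}\label{small}
\Big|\sum_gp_n(g)\,\e(\tr(gv))\Big|\leq\frac1n\qquad\text{whenever }n^{-j-2}\leq\|v\|\leq n^{-j+1}.
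\end{equation}

\medskip
\emph{Claim: $\widehat{p_n\star\sigma_n}(h)\to0$ for every $h\in\Gamma_c$.}
Let $Q$ be a cube of level $j$, and identify it with one of its lifts to $E$. For $y\in Q$ we have $y(hg)=\tr(gyh)\bmod 1$. By the Cauchy--Schwarz inequality,
$$\Big|\sum_gp_n(g)\int_Q\e(y(hg))\,d\sigma_n(y)\Big|^2\leq\iint_{Q\times Q}\Big|\sum_gp_n(g)\,\e\big(\tr(g(y-y')h)\big)\Big|\,d\sigma_n(y)\,d\sigma_n(y').$$
By \eqref{spread}, the pairs $(y,y')$ lying in equal or adjacent cubes of level $j+1$ have mass at most $3^Dn^{-s/2}\theta(Q)^2$. For the other pairs, the sup norm of $y-y'$ in our coordinates lies between $n^{-j-1}$ and $n^{-j}$. Now $v\mapsto\|vh\|$ is a fixed norm on $E$, equivalent to the sup norm. So once $n$ is large in terms of $h$, the bound \eqref{small} applies to $v=(y-y')h$ for all these pairs. The double integral is therefore at most $(n^{-1}+3^Dn^{-s/2})\,\theta(Q)^2$. Taking square roots and summing over $Q$,
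$$\big|\widehat{p_n\star\sigma_n}(h)\big|\leq\big(n^{-1}+3^Dn^{-s/2}\big)^{1/2}\,\theta(Y),$$
which proves the claim.

\medskip
\emph{The contradiction.} Let $\theta'$ be a limit point of the positive measures $p_n\star(\theta-\sigma_n)$. Let $h\in\Gamma_c$ satisfy $|\chi(h)|<1$. For large $n$, we have $|\chi(hg)|<1$ for all $g\in\supp p_n$. By \eqref{conv} and \eqref{star}, it follows that $(p_n\star(\theta-\sigma_n))_h\leq(p_n\star\theta)_h\leq\rho$, so $\theta'_h\leq\rho$. By the claim and the continuity of $\Phi$,
$$\widehat{\theta'}(h)=\lim_n\sum_gp_n(g)\,\Phi(\chi(h)+\chi(g))=\Phi(\chi(h)).$$
Thus $\theta'$ satisfies \eqref{star}. But $\theta'(Y)\leq(1-\delta)\,\theta(Y)$, which contradicts the choice of $\theta$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{list}]
Let $\nu$ be an ergodic stationary Radon measure. If it charges $\Q^d/\Z^d\times\R$, it is of type 1 or 2 by Proposition~\ref{rational}. Otherwise, by Theorem~\ref{irr}, it is the product of the Haar measure of $\T^d$ and of its projection $\lambda$. This projection is $A$-invariant by Corollary~\ref{proj}, and is carried by a coset of $A$ by Lemma~\ref{basic}(iv). So $\nu$ is of type 3.
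\end{proof}

Theorem~\ref{main} follows. We also obtain, without any ergodic decomposition:

\begin{cor}
Every $\mu$-stationary Radon measure on $\T^d\times\R$ is $\Gamma$-invariant.
\end{cor}

\begin{proof}
Apply Lemma~\ref{finite} to its restriction to $\omega\times\R$ for each orbit $\omega\subseteq\Q^d/\Z^d$. Apply Theorem~\ref{irr} and Corollary~\ref{proj} to what remains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} T.~B\'enard. Mesures de Radon stationnaires pour une marche al\'eatoire sur $\T^d\times\R$. \emph{Ann. Inst. Fourier} 73 (2023), 21--100. Statement numbers refer to arXiv:2006.05742.

\bibitem{BH} T.~B\'enard and W.~He. Multislicing and effective equidistribution for random walks on some homogeneous spaces. Preprint, 2024.

\bibitem{Be} Y.~Benoist. Propri\'et\'es asymptotiques des groupes lin\'eaires II. \emph{Adv. Stud. Pure Math.} 26 (2000), 33--48.

\bibitem{BQI} Y.~Benoist and J.-F.~Quint. Mesures stationnaires et ferm\'es invariants des espaces homog\`enes. \emph{Ann. of Math.} 174 (2011), 1111--1162.

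\bibitem{BQRW} Y.~Benoist and J.-F.~Quint. \emph{Random walks on reductive groups}. Springer, 2016.

\bibitem{BFLM} J.~Bourgain, A.~Furman, E.~Lindenstrauss and S.~Mozes. Stationary measures and equidistribution for orbits of nonabelian semigroups on the torus. \emph{J. Amer. Math. Soc.} 24 (2011), 231--280.

\bibitem{CF} K.~L.~Chung and W.~H.~J.~Fuchs. On the distribution of values of sums of random variables. \emph{Mem. Amer. Math. Soc.} 6 (1951).

\bibitem{EF} M.~Einsiedler and A.~Fish. Rigidity of measures invariant under the action of a multiplicative semigroup of polynomial growth on $\T$. \emph{Ergodic Theory Dynam. Systems} 30 (2010), 151--157.

\bibitem{EM} A.~Eskin and G.~Margulis. Recurrence properties of random walks on finite volume homogeneous manifolds. In \emph{Random walks and geometry}, de Gruyter, 2004, 431--444.

\bibitem{FV} J.~Frisch and I.~Vigdorovich. Stationary measures on compact abelian groups. arXiv:2612.45462.

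\bibitem{GR} Y.~Guivarc'h and A.~Raugi. Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985), 187--242.

\bibitem{HS1} W.~He and N.~de Saxc\'e. Linear random walks on the torus. arXiv:1910.13421.

\bibitem{HS2} W.~He and N.~de Saxc\'e. Semisimple random walks on the torus. arXiv:2204.11453.

\bibitem{Ho} M.~Hochman. A short proof of Host's equidistribution theorem. arXiv:2103.08938.

\bibitem{HoSh} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math.} 175 (2012), 1001--1059.

\end{thebibliography}

\end{document}
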